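\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ch}{{\bf 1}}
\newcommand{\Ex}{{\mathcal E}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Principal Eigenvalue for Brownian Motion on a Bounded Domain with Degenerate Jumps: Exact Asymptotics and Maximal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Brownian motion in a bounded Lipschitz domain, killed at the boundary and redistributed at rate $\gamma V$, where $V$ may vanish on the boundary. For an interval and rates of power type, Ben-Ari found the order of the principal eigenvalue as $\gamma\to\infty$. We find its exact asymptotics in every dimension and for every order of vanishing, including infinite order. The result extends to elliptic diffusions and answers a question of Pinsky. For uniform redistribution we also give a formula for the order when $V$ is not of power type, and a sharp integral test, valid for all $V$, for how fast the eigenvalue can grow. In particular, it is always $o(\gamma^{2/3})$.
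\end{abstract}

\section{Introduction and Statement of Results}

This paper concerns a model of Brownian motion with random jumps studied by Pinsky \cite{P1,P2}, Arcusin and Pinsky \cite{AP} and Ben-Ari \cite{B}. Throughout, $D\subset\R^d$ is a bounded Lipschitz domain (an interval if $d=1$), $\mu$ is a Borel probability measure on $D$, and $V\in C(\ol D)$ is nonnegative. We write $\mu(\phi)=\int\phi\,d\mu$. A particle $X$ performs Brownian motion, jumps at rate $\gamma V(X)$ to a point sampled from $\mu$, and is killed at its exit time $\tau$ from $D$. Its generator is $-L_\gamma$, where
$$L_\gamma\phi=-\tfrac12\Delta\phi+\gamma V\,(\phi-\mu(\phi)),\qquad \phi|_{\partial D}=0 .$$
Let $E^\gamma_x$ denote expectation for the particle started at $x$. The principal eigenvalue of $L_\gamma$ is the exponential decay rate of the survival probability (see \cite{AP,B}), and we work with it in the form
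$$\lambda_0(\gamma)=\sup\Big\{\lambda:\ \sup_{x\in D}E_x^\gamma e^{\lambda\tau}<\infty\Big\}.$$

Let $\rho(x)=\operatorname{dist}(x,\R^d\setminus D)$. Let $\sigma$ be the surface measure on $\partial D$ (counting measure if $d=1$) and $n$ the inward unit normal. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $cg\le f\le Cg$. Here and below, $c$ and $C$ are positive constants that may change from line to line and do not depend on $\gamma$ or on the points involved. Asymptotic statements refer to $\gamma\to\infty$ unless we say otherwise.

When $V$ has no zeros, the leading term of $\lambda_0$ is known.

\begin{oldthm}[\cite{AP}]\label{th:A}
Suppose that $\partial D$ and $V$ are smooth, that $V>0$ on $\ol D$, and that $\mu$ has a smooth density $m$ near $\partial D$. Then
$$\lim_{\gamma\to\infty}\frac{\lambda_0(\gamma)}{\sqrt\gamma}=\frac{\int_{\partial D}mV^{-1/2}d\sigma}{\sqrt2\int_DV^{-1}d\mu}.$$
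\end{oldthm}

Densities vanishing on $\partial D$ to an integer order are also treated in \cite{AP}, and elliptic diffusions in \cite{P2}. Both papers ask what happens when $V$ is positive in $D$ and zero on $\partial D$. The only answer we know of is one-dimensional and holds up to constants.

\begin{oldthm}[\cite{B}]\label{th:B}
Let $\mu$ be uniform on $D=(0,1)$ and let $V>0$ in $D$. Suppose that $V\asymp x^\alpha$ near $0$ and $V\asymp(1-x)^{\alpha'}$ near $1$, where $0\le\alpha'\le\alpha<\infty$. Then $\lambda_0(\gamma)$ is of order $\gamma^{\frac{\alpha+1}{\alpha+2}}$ if $\alpha<1$, of order $\gamma^{2/3}/\ln\gamma$ if $\alpha=1$, and of order $\gamma^{\frac2{\alpha+2}}$ if $\alpha>1$.
\end{oldthm}

Our main result gives the leading term, with its constant, in all dimensions. Call $v:(0,\infty)\to(0,\infty)$ a \emph{profile} if it is continuous and nondecreasing. Given a profile, define $r=r(\gamma)$ by
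$$\gamma r^2v(r)=1 .$$
The profile has \emph{index} $\alpha\in[0,\infty]$ if $v(st)/v(s)\to t^\alpha$ as $s\to0$ for every $t>0$. Here $t^\infty$ means $0$, $1$ or $\infty$ according as $t<1$, $t=1$ or $t>1$. We make two assumptions.
\begin{itemize}
\item[(V)] For some profile $v$ of index $\alpha$ we have $V\ge c\,v(\rho)$ in $D$, and $a(\xi):=\lim_{D\ni x\to\xi}V(x)/v(\rho(x))$ exists in $(0,\infty]$ for $\sigma$-a.e.\ $\xi$. If $\alpha=\infty$, then $a<\infty$ a.e.
\item[(M)] Near $\partial D$, the measure $\mu$ has density $\rho^\beta f$, where $\beta>-1$ and $f$ is bounded. The limit $m(\xi):=\lim_{D\ni x\to\xi}f(x)$ exists for $\sigma$-a.e.\ $\xi$, and $\sigma(m>0,\ a<\infty)>0$.
\end{itemize}
The value $a=\infty$ allows $V$ to vanish to a lower order on part of the boundary, as in Theorem \ref{th:B}. Put $b=a^{-1/(\alpha+2)}$, with $b=1$ if $\alpha=\infty$.

Heuristically, the particle can exit only after landing in a boundary layer of local width $rb$, where it stays for a time of order $r^2$. If $\alpha\le\beta+1$, most of its life is spent outside the layer. Then $\tau$ is nearly exponential, and $\lambda_0$ should be the reciprocal of its mean. If $\alpha>\beta+1$, the time in the layer matters, and the constant should come from a problem on the half-line.

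We now describe that problem. Let $Y$ be a one-dimensional Brownian motion started at $t>0$, let $\tau_0$ be its hitting time of $0$, and let $\Ex$ be an independent exponential variable with mean $1$. With $\inf\emptyset=\infty$, set $J_0=\inf\{s<\tau_0:\int_0^sY^\alpha>\Ex\}$ and
$$G_\theta(t)=E_t\big(e^{\theta J_0};J_0<\tau_0\big),\qquad \Phi(\theta)=\int_0^\infty t^\beta\big(1-G_\theta(t)\big)dt .$$
For $\alpha<\infty$, Lemma \ref{lem:Phi} shows that $\Phi(0)$ equals
$$c_{\alpha,\beta}:=\frac{\nu\,\Gamma(\nu(\beta+1))\,\Gamma(\nu(\beta+2))}{(2\nu^2)^{\nu(\beta+1)}\,\Gamma(\nu)},\qquad \nu=\frac1{\alpha+2}.$$
For $\alpha>\beta+1$, let $e_\alpha$ be the lowest Dirichlet eigenvalue of $H_0=-\frac12\frac{d^2}{dt^2}+t^\alpha$ on $(0,\infty)$, with $e_\infty=\pi^2/2$. By the same lemma, $\Phi$ decreases from a positive value to $-\infty$ on $[0,e_\alpha)$. Define $\theta_c=e_\alpha/\|b\|^2_{L^\infty(\sigma)}$ and
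$$\Psi(\theta)=\int_{\partial D}m\,b^{\beta+1}\Phi(\theta b^2)\,d\sigma,\qquad \theta_*=\sup\{\theta\in[0,\theta_c):\Psi(\theta)>0\}.$$
Finally, let $\Lambda=\Lambda(\gamma)$ be the lowest Dirichlet eigenvalue of $H=-\frac12\Delta+\gamma V$ in $D$.

\begin{theorem}\label{th:main}
Assume {\rm(V)} and {\rm(M)}.
\begin{enumerate}
\item If $\alpha\le\beta+1$, then
$$\lambda_0(\gamma)\sim c_{\alpha,\beta}\,\gamma r^{\beta+1}\,\frac{\int_{\partial D}m\,b^{\beta+1}d\sigma}{\int_{\{\rho>r\}}V^{-1}d\mu}.$$
\item If $\beta+1<\alpha\le\infty$, then $\lambda_0(\gamma)\sim\min\{\theta_*r^{-2},\Lambda(\gamma)\}\asymp r^{-2}$. If moreover $\partial D$ is $C^1$ and $V/v(\rho)$ extends to a continuous function from $\ol D$ to $(0,\infty]$, then
$$\lambda_0(\gamma)\sim\theta_*\,r^{-2}.$$
\end{enumerate}
\end{theorem}

For example, let $\partial D$ be $C^1$ and $\mu$ uniform. Let $V/\rho^\alpha$ extend to a positive continuous function on $\ol D$, with boundary values $a$. Then
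\begin{equation}\label{eq:power}
\lambda_0(\gamma)\sim\begin{cases}
c_{\alpha,0}\,\dfrac{\int_{\partial D}a^{-1/(\alpha+2)}d\sigma}{\int_DV^{-1}dx}\ \gamma^{\frac{\alpha+1}{\alpha+2}}&\alpha<1;\\[3ex]
\big(\tfrac92\big)^{1/3}\Gamma\big(\tfrac23\big)\,\dfrac{\int_{\partial D}a^{-1/3}d\sigma}{\int_{\partial D}a^{-1}d\sigma}\ \dfrac{\gamma^{2/3}}{\ln\gamma}&\alpha=1;\\[3ex]
\theta_*\,\gamma^{\frac2{\alpha+2}}&\alpha>1.
\end{cases}
\end{equation}
Some comments are in order.
\begin{enumerate}
\item Since $c_{0,0}=1/\sqrt2$, the case $v\equiv1$, $\beta=0$ gives the formula of Theorem \ref{th:A} for Lipschitz domains and continuous $V$.
\item If $b$ is constant, then $\theta_*b^2$ is the unique zero of $\Phi$, whatever $D$ and $m$ are. For $\alpha=\infty$ and $\beta=0$ we have $\Phi(k^2/2)=1-k^{-1}\tan(k/2)$. Hence $\theta_*=k_*^2/2\approx2.717$, where $k_*\in(0,\pi)$ solves $\tan(k_*/2)=k_*$. Thus $V=e^{-1/\rho}$ gives $\lambda_0\sim\frac12k_*^2(\ln\gamma)^2$ on every $C^1$ domain.
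\item The term $\Lambda$ cannot be dropped for Lipschitz domains. Take $V=e^{-1/\rho}$ and uniform $\mu$ on a triangle with a small angle $\omega$. Near that vertex, $\{0<\rho\le0.95r\}$ contains a rectangle with sides $1.8r$ and $cr/\omega$. So $\limsup r^2\Lambda\le\pi^2/(2\cdot1.8^2)+C\omega^2<\theta_*$.
\item There is a further transition, in the dimension. Let $\beta+1<\alpha<\infty$, let $\partial D$ and $b>0$ be smooth, and let $m\ge c$. By Lemma \ref{lem:Phi}, $\Psi(\theta_c-)=-\infty$ exactly when $(\max b^2-b^2)^{-1}$ is not $\sigma$-integrable. This always holds for $d\le3$, and then $\theta_*$ is the unique zero of $\Psi$. For $d\ge4$ one can have $\theta_*=\theta_c$. To see this, let $b$ equal a constant $b_0<1$ with $\Phi(e_\alpha b_0^2)>0$, except on a bump with a nondegenerate maximum $1$, dilated to width $\epsilon$. The bump changes $\Psi(\theta_c-)$ by $O(\epsilon^{d-1})$, so $\Psi(\theta_c-)>0$ for small $\epsilon$.
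\end{enumerate}

Our second result gives the order of $\lambda_0$ without an index or boundary limits, and it allows zeros inside $D$. For $x\in\ol D$ let
$$M(x,s)=\sup_{D\cap B(x,s)}V,\qquad \ell(x)=\sup\{s\in(0,1]:\gamma s^2M(x,s)\le1\}.$$
Call $V$ \emph{thick} if there are $K\ge1$ and $s_0\in(0,1]$ such that the following hold for $0<s\le s_0$.
\begin{itemize}
\item[(T1)] For each $x\in\ol D$, the set $D\cap B(x,Ks)$ contains a ball of radius $s$ on which $V\ge M(x,s)/K$.
\item[(T2)] $M(\xi,s)\le K(\rho(y)/s)^KM(y,s)$ whenever $\xi\in\partial D$, $s\le\rho(y)\le s_0$ and $|y-\xi|\le5\rho(y)$.
\end{itemize}
Lemma \ref{lem:examples} gives three classes of examples: $V\asymp v(\rho)$ for any profile $v$; $V\asymp\rho^{\alpha(x)}$ for any H\"older continuous $\alpha\ge0$ on $\ol D$; and $V\asymp|P|^p$ for any polynomial $P$ and $p>0$.

\begin{theorem}\label{th:order}
Let $\mu$ have a density bounded above and away from zero, and let $V$ be thick. Then
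\begin{equation}\label{eq:order}
\lambda_0(\gamma)\asymp\min\left\{\frac1{\max_{\ol D}\ell^2},\ \frac{\int_{\partial D}\ell\,d\sigma}{\int_D\ell^2dx}\right\}.
\end{equation}
In particular, if $V\asymp v(\rho)$ for an arbitrary profile $v$, then
\begin{equation}\label{eq:profile}
\lambda_0(\gamma)\asymp\gamma r\Big/\int_0^1\frac{dt}{v(t\vee r)}.
\end{equation}
\end{theorem}

Thickness is a local condition, so the rates in Theorem \ref{th:B} are thick, and that theorem is a special case of \eqref{eq:order}. The largest exponent in Theorem \ref{th:B} is $2/3$. Our third result determines how fast $\lambda_0$ can grow when $V$ is arbitrary.

\begin{theorem}\label{th:test}
Let $\mu$ have a density bounded above and away from zero.
\begin{enumerate}
\item For every nonnegative $V\in C(\ol D)$,
$$\int_1^\infty\Big(\frac{\lambda_0(\gamma)}\gamma\Big)^3d\gamma<\infty\qquad\text{and}\qquad\lambda_0(\gamma)=o(\gamma^{2/3}).$$
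\item Let $\varphi>0$ be continuous on $[\gamma_0,\infty)$. Suppose that $\varphi(\gamma)/\gamma$ is strictly decreasing and that $\varphi(\gamma)/\sqrt\gamma$ increases to infinity. If $\int_{\gamma_0}^\infty(\varphi(\gamma)/\gamma)^3d\gamma<\infty$, then $\lambda_0\asymp\varphi$ for some $V$ that is positive in $D$ and zero on $\partial D$.
\end{enumerate}
\end{theorem}

Thus the order $\gamma^{2/3}(\ln\gamma)^{-p}$ occurs if and only if $p>1/3$.

Lastly, we replace Brownian motion by the diffusion with generator $\frac12\nabla\cdot A\nabla+q\cdot\nabla$. We assume that the matrix $A$ is symmetric, uniformly elliptic and $C^1$ on $\R^d$, and that $A$, $\nabla A$ and $q$ are bounded. Let $\varsigma=n\cdot An$ on $\partial D$.

\begin{theorem}\label{th:diff}
Theorem \ref{th:main} holds for this diffusion, with $H=-\frac12\nabla\cdot A\nabla+\gamma V$ and
$$b=(\varsigma/a)^{\frac1{\alpha+2}},\qquad\theta_c=\frac{e_\alpha}{\|b^2/\varsigma\|_{L^\infty(\sigma)}},\qquad\Psi(\theta)=\int_{\partial D}m\,b^{\beta+1}\Phi(\theta b^2/\varsigma)\,d\sigma .$$
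\end{theorem}

The Open Question in \cite[Section 1]{P2} asks for the order of $\delta\lambda_0(1/\delta)$ as $\delta\to0$, for such diffusions, when $\beta=0$ and $V$ vanishes on $\partial D$ to an integer order $k\ge1$. We read the last condition as saying that $V/\rho^k$ is positive and continuous on $\ol D$. The answer is then $\delta^{1/3}/\ln(1/\delta)$ for $k=1$ and $\delta^{k/(k+2)}$ for $k\ge2$, and Theorem \ref{th:diff} also supplies the constants.

Several ingredients come from earlier work. The renewal criterion in Proposition \ref{pr:renewal} is a form of \cite[Lemma 1]{AP} and \cite[Proposition 3]{B}. For power profiles, the scale $r$ is that of \cite{B}. The length $\ell$ is a variant of the Fefferman--Phong--Shen scale \cite{S}, whose square is compared with $H^{-1}1$ on $\R^d$ in \cite{Po,BFS}. We also use a semigroup bound of Vogt \cite{Vo}.

Section \ref{sec:mgf} reduces the problem to the motion before the first jump. Section \ref{sec:BM} contains the estimates for that motion, and Section \ref{sec:proof} combines them to prove the theorems.

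\section{The Moment Generating Function}\label{sec:mgf}

In this section $V$ and $\mu$ are arbitrary. Under $P_x$, let $X$ be Brownian motion in $\R^d$ started at $x$, without jumps, and let $\Ex$ be an independent exponential variable with mean $1$. Put
$$J=\inf\Big\{t<\tau:\gamma\int_0^tV(X(s))ds>\Ex\Big\},\qquad T=\tau\wedge J .$$
The path up to time $T$ represents the particle until it first jumps or exits. Define
$$u(x)=P_x(\tau<J),\qquad w(x)=E_xT,\qquad g_\lambda(x)=E_x\big(e^{\lambda T};J<\tau\big),\qquad W=\sup_Dw .$$
Note that $u>0$ and $u=1-g_0$. By the Feynman--Kac formula,
$$P_x(T>t)=e^{-tH}1(x),\qquad w=H^{-1}1,\qquad 1-u=H^{-1}(\gamma V).$$

\begin{prop}\label{pr:tail}
For $\eta\in(0,1)$ there is $C_\eta$, depending only on $\eta$ and $d$, such that $P_x(T>t)\le C_\eta e^{-(1-\eta)\Lambda t}$ for all $x$ and $t$. Moreover $\lambda_0\le\Lambda$ and $1\le\Lambda W\le C$.
\end{prop}

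\begin{proof}
Suppose that a self-adjoint operator $H$ has spectral bottom $\Lambda$ and a heat kernel bounded by $C_0(c_0\pi t)^{-d/2}e^{-|x-y|^2/(c_0t)}$, where $C_0\ge1$. Then \cite[Theorem 1.1]{Vo} states that
$$\|e^{-tH}\|_{\infty\to\infty}\le2^{1/4}C_0\,(1+5.56\,\Lambda t/d)^{d/4}e^{-\Lambda t}.$$
This gives the tail bound and $\Lambda W\le C$. If $\phi$ is the positive ground state of $H$ with supremum $1$, then $P_x(T>t)\ge e^{-\Lambda t}\phi(x)$. This gives the remaining two inequalities.
\end{proof}

\begin{prop}\label{pr:renewal}
Let $\lambda>0$ and suppose that $\sup_xE_xe^{\lambda T}<\infty$. Then $\sup_xE^\gamma_xe^{\lambda\tau}$ is finite if and only if $\mu(g_\lambda)<1$.
\end{prop}

\begin{proof}
Since $\mu(u)>0$, the number of jumps before $\tau$ is finite. Let $u_\lambda(x)=E_x(e^{\lambda T};\tau<J)$. Summing over the number of jumps gives
$$E_x^\gamma e^{\lambda\tau}=u_\lambda(x)+g_\lambda(x)\,\mu(u_\lambda)\sum_{j\ge0}\mu(g_\lambda)^j .$$
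Both $u_\lambda$ and $g_\lambda$ are bounded, and $\mu(u_\lambda)>0$.
\end{proof}

The next proposition compares $\lambda_0$ with quantities that do not involve $\lambda$.

\begin{prop}\label{pr:mean}
Let $\bar\tau=\mu(w)/\mu(u)$. Then
\begin{equation}\label{eq:mean}
\bar\tau-\sqrt{2\bar\tau W}\le\frac1{\lambda_0}\le\bar\tau+W .
\end{equation}
Consequently $1/\lambda_0\asymp\bar\tau+W$, with constants depending only on $d$.
\end{prop}

\begin{proof}
Summing the expected times between jumps gives $E^\gamma_x\tau=w(x)+(1-u(x))\bar\tau\le W+\bar\tau$. By the Markov property, $E_x^\gamma\tau^j\le j!\,(W+\bar\tau)^j$ (Khasminskii's lemma). This proves the upper bound.

The Markov property also gives $E_\mu T^2=2E_\mu\int_0^Tw(X(t))dt\le2W\mu(w)$. For $0<\lambda<\lambda_0$, Proposition \ref{pr:renewal} and the Cauchy--Schwarz inequality yield
$$1>\mu(g_\lambda)\ge E_\mu(1+\lambda T;J<\tau)\ge1-\mu(u)+\lambda\Big(\mu(w)-\sqrt{2W\mu(w)\mu(u)}\Big).$$
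Subtract $1$ and divide by $\lambda\mu(u)$ to get the lower bound. It implies $\bar\tau\le2/\lambda_0+2W$, and Proposition \ref{pr:tail} gives $W\le C/\lambda_0$. The last assertion follows.
\end{proof}

\section{Brownian Computations}\label{sec:BM}

We use the following standard properties of Lipschitz domains. For $s\le1$, $x\in\ol D$ and $\xi\in\partial D$, the sets $B(x,s)\cap D$ and $B(\xi,s)\setminus D$ contain balls of radius $cs$. Also $\sigma(B(\xi,s))\asymp s^{d-1}$ and $|\{0<\rho\le s\}|\asymp s$.

We also need two elementary estimates. First, if $S$ is the exit time from $B(x,s)$ and $\kappa>0$, then
\begin{equation}\label{eq:exit}
E_xe^{-\kappa S}\le Ce^{-cs\sqrt\kappa}.
\end{equation}
This follows by optional stopping, because $\psi(y)=\sum_i\cosh(c\sqrt\kappa(y_i-x_i))$ satisfies $\frac12\Delta\psi\le\kappa\psi$. Second, if $D\cap B(x,Ks)$ contains a ball of radius $s$ on which $\gamma V\ge1/(Ks^2)$, then
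\begin{equation}\label{eq:kill}
P_x(T\le s^2)\ge c_K>0 .
\end{equation}
Indeed, with probability bounded below, $X$ stays in that ball during $[s^2/2,s^2]$ and $\Ex<1/(2K)$.

We start with the half-line problem.

\begin{lemma}\label{lem:Phi}
If $\alpha<\infty$, then $\Phi(0)=c_{\alpha,\beta}$. If $\beta+1<\alpha\le\infty$, then $\Phi(0)>0$, the function $\Phi$ is finite, continuous and strictly decreasing on $[0,e_\alpha)$, and $-\Phi(\theta)\asymp(e_\alpha-\theta)^{-1}$ as $\theta\uparrow e_\alpha$.
\end{lemma}

\begin{proof}
If $\alpha=\infty$, then $G_{k^2/2}(t)=\sin(k(t\wedge1))/\sin k$ for $0<k<\pi$, and $G_0(t)=t\wedge1$. The assertions follow, so let $\alpha<\infty$.

The function $1-G_0$ is the bounded solution of $\frac12U''=t^\alpha U$ with $U(0)=1$. In terms of the modified Bessel function, it equals $2y^\nu K_\nu(2y)/\Gamma(\nu)$, where $y=\sqrt2\,\nu\,t^{1/(2\nu)}$. The value of $\Phi(0)$ follows on substituting $t=(2\nu^2)^{-\nu}y^{2\nu}$ and using
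$$\int_0^\infty y^{z-1}K_\nu(2y)dy=\tfrac14\Gamma\big(\tfrac{z-\nu}2\big)\Gamma\big(\tfrac{z+\nu}2\big),\qquad z=\nu(2\beta+3).$$

Now let $\alpha>\beta+1$. By Fubini's theorem and the Markov property,
$$\Phi(0)-\Phi(\theta)=\theta\int_0^\infty e^{\theta s}Q(s)ds,\qquad Q(s)=\int_0^\infty t^\beta\,(e^{-sH_0}G_0)(t)\,dt>0 .$$
Splitting according to whether $Y$ reaches $t/2$ by time $s$, we get
$$P_t(\tau_0\wedge J_0>s)\le e^{-s(t/2)^\alpha}+e^{-t^2/(8s)}.$$
Since $\alpha>\beta+1$, this shows that $\int_0^2Q<\infty$. Together with the Cauchy--Schwarz inequality, it also shows that $e^{-H_0/2}$ maps polynomially bounded functions into $L^2$. As $e^{-H_0/2}t^\beta$ is polynomially bounded, $e^{-H_0}t^\beta$ and $e^{-H_0}G_0$ are positive functions in $L^2$. The ground state of $H_0$ is positive, so the spectral theorem gives $Q(s)\asymp e^{-e_\alpha s}$ for $s\ge2$. The remaining assertions follow.
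\end{proof}

In particular, $\Psi$ is continuous and strictly decreasing on $[0,\theta_c)$, and $\theta_*>0$.

In Lemmas \ref{lem:decay}--\ref{lem:bulk} we assume (V) and (M), and we take $\gamma$ large.

\begin{lemma}\label{lem:decay}
We have $W\le Cr^2$, $\Lambda\ge cr^{-2}$ and $u\le Ce^{-c\rho/r}$. For each $p\ge1$, we have $(E_xT^p)^{1/p}\le C_pr^2$ in $D$, and
$$(E_xT^p)^{1/p}\le C_p\,r^2\Big(\frac{v(r)}{v(\rho(x)/2)}+e^{-c_p\rho(x)/r}\Big)\qquad\text{if }\rho(x)\ge2r .$$
\end{lemma}

\begin{proof}
Each set $D\cap B(x,Cr)$ contains a ball of radius $r$ on which $\rho\ge r$, and hence $\gamma V\ge cr^{-2}$. By \eqref{eq:kill} and the Markov property, $P_x(T>t)\le Ce^{-ct/r^2}$. This proves the bounds that are uniform in $x$; for $\Lambda$, use $\Lambda W\ge1$.

Let $\rho(x)\ge2r$, and let $S$ be the exit time from $B(x,\rho(x)/2)$. On this ball, $\gamma V\ge\kappa:=c\gamma v(\rho(x)/2)\ge cr^{-2}$. By \eqref{eq:exit},
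$$u(x)\le P_x(S<J)\le Ce^{-c\rho(x)/r}.$$
Finally, $T\le\Ex/\kappa+T\ch_{\{S<J\}}$. Apply the Cauchy--Schwarz inequality to the last term.
\end{proof}

Call $\xi\in\partial D$ \emph{good} if $\partial D$ has a tangent plane at $\xi$ and the limits in (V) and (M) exist there, with $a(\xi)<\infty$ if $\alpha=\infty$. Almost every point is good. At a good point, as $s\to0$, we have $\rho(\xi+sy)/s\to(y\cdot n)_+$ locally uniformly in $y$. Moreover, each compact subset of $\{y\cdot n<0\}$ is eventually disjoint from $(D-\xi)/s$.

\begin{lemma}\label{lem:layer}
We have $\mu(\rho\le s)\le Cs^{\beta+1}$ for all $s>0$. Let $s\to0$ along a sequence, and let $|F_s|\le h(\rho/s)$, where $h$ is bounded and nonincreasing with $\int_0^\infty t^\beta h(t)dt<\infty$. Suppose that for each good $\xi$ we have $F_s(\xi+sy)\to F(\xi,y\cdot n)$ whenever $y\cdot n$ is positive and outside a finite set. Then
$$s^{-\beta-1}\mu(F_s)\to\int_{\partial D}m(\xi)\int_0^\infty t^\beta F(\xi,t)\,dt\,d\sigma(\xi).$$
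\end{lemma}

\begin{proof}
Take a finite continuous partition of unity near $\partial D$. Each member $\chi$ is supported in a chart where $D$ lies above a Lipschitz graph, in some direction $e$. In the coordinates $x=\xi+te$ we have $dx=(e\cdot n)\,dt\,d\sigma(\xi)$ and $ct\le\rho(x)\le t$. This gives the first assertion.

For fixed $L$ and small $s$, the quantity $s^{-\beta-1}\int_{\{\rho<Ls\}}\chi F_s\,d\mu$ equals
$$\int_{\partial D}\int_0^{L/c}\Big[\chi fF_s\,(\rho/s)^\beta\ch_{\{\rho<Ls\}}\Big](\xi+ste)\,(e\cdot n)\,dt\,d\sigma(\xi).$$
The integrand is bounded by $Ct^\beta$. By dominated convergence and the substitution $t'=t\,e\cdot n$, the limit is $\int_{\partial D}\chi m\int_0^Lt^\beta F\,dt\,d\sigma$. Now sum over $\chi$. By the first assertion, the set $\{\rho\ge Ls\}$ contributes at most $C\int_0^\infty t^\beta h(t\vee L)dt$, which tends to $0$ as $L\to\infty$.
\end{proof}

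\begin{lemma}\label{lem:blow}
Let $\gamma\to\infty$ along a sequence, and let $0\le\theta<\liminf r^2\Lambda$. If $\xi$ is good and $y\cdot n>0$, then
$$g_{\theta/r^2}(\xi+ry)\to G_{\theta b^2}(y\cdot n/b),$$
where $b=b(\xi)$ and the limit is read as $1$ when $b=0$.
\end{lemma}

\begin{proof}
Realize $X$ as $X(r^2s)=\xi+rZ(s)$, using the same Brownian motion $Z$ from $y$ and the same $\Ex$ for all $\gamma$. Let $Y=Z\cdot n$. Since $Y$ takes negative values immediately after $\tau_0$, we have $\tau/r^2\to\tau_0$ a.s. In the new time scale the jump rate is $V_r(Z)$, where $V_r(z)=V(\xi+rz)/v(r)$.

Let $J_a=\inf\{s<\tau_0:a\int_0^sY^\alpha>\Ex\}$. We claim that, almost surely, $J/r^2\to J_a$ if $J_a<\tau_0$, and $J=\infty$ eventually otherwise. There are three cases.

If $\alpha<\infty$ and $a<\infty$, then $V_r$ is bounded on bounded sets, uniformly for small $r$. It tends to $a(z\cdot n)^\alpha$ on $\{z\cdot n>0\}$. Hence $\int_0^{s\wedge(\tau/r^2)}V_r(Z)\to a\int_0^{s\wedge\tau_0}Y^\alpha$ for all $s\le\infty$. The limit is strictly increasing on $[0,\tau_0]$, and its final value a.s.\ differs from $\Ex$. The claim follows.

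If $\alpha<\infty$ and $a=\infty$, then $V_r\to\infty$ on $\{z\cdot n>0\}$. Fatou's lemma gives $J/r^2\to0=J_a$.

If $\alpha=\infty$, then $V_r\to0$ locally uniformly on $\{z\cdot n<1\}$, where it is defined, and $V_r\to\infty$ on $\{z\cdot n>1\}$. The claim follows because $Y$ exceeds $1$ immediately after reaching $1$.

By Proposition \ref{pr:tail}, the variables $e^{\theta T/r^2}$ are eventually bounded in $L^p$ for some $p>1$. So $g_{\theta/r^2}(\xi+ry)\to E(e^{\theta J_a};J_a<\tau_0)$. When $b>0$, scaling space by $b$ and time by $b^2$ identifies this limit.
\end{proof}

\begin{lemma}\label{lem:Lambda}
Let $\alpha>\beta+1$. Then $\limsup r^2\Lambda\le\theta_c$. Under the additional hypotheses of Theorem \ref{th:main}-(2), $r^2\Lambda\to\theta_c$.
\end{lemma}

\begin{proof}
Let $\xi$ be good with $b(\xi)>0$. Use the test function whose value at $\xi+ry$ is $\phi(y\cdot n)\chi(\epsilon y)$. Here $\chi\in C_c^\infty(\R^d)$ with $\chi(0)=1$, and $\phi\in C_c^\infty(0,\infty)$, with support in $(0,1)$ if $\alpha=\infty$. Let $\gamma\to\infty$ and then $\epsilon\to0$. The Rayleigh quotient, multiplied by $r^2$, tends to $\int(\frac12\phi'^2+at^\alpha\phi^2)/\int\phi^2$. The infimum of this over $\phi$ is $e_\alpha/b(\xi)^2$, which proves the upper bound.

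For the lower bound, fix $\xi_0\in\partial D$, a finite $a'<a(\xi_0)$ and $\epsilon>0$. Put $z=n(\xi_0)$. Since $\partial D$ is $C^1$, a small neighborhood of $\xi_0$ in $D$ is fibered by segments $\xi+tz$, $\xi\in\partial D$, on which $\rho\ge(1-\epsilon)t$. On these segments,
$$\gamma r^2V(\xi+rtz)\ge U_r(t):=a'\,\frac{v((1-\epsilon)rt)}{v(r)},\qquad\text{and}\qquad U_r(t)\to U(t):=a'((1-\epsilon)t)^\alpha .$$
Let $e(U)$ denote the bottom of the Dirichlet spectrum of $-\frac12\frac{d^2}{dt^2}+U$ on $(0,\infty)$. Then $\liminf e(U_r)\ge e(U)$. Indeed, normalized functions of bounded energy are bounded in $H^1_0$. They are also tight in $L^2$, because $U_r$ is nondecreasing and $U(t)\to\infty$ as $t\to\infty$. So a subsequence converges in $L^2$, and weak lower semicontinuity and Fatou's lemma apply.

Fix $\theta<\theta_c$. Since $e_\alpha/b(\xi_0)^2\ge\theta_c$, we can choose $a'$ and $\epsilon$ so that $e(U)>\theta$. Keep only the derivative in the direction $z$ and integrate over the fibers. For large $\gamma$, this gives
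$$\int\big(\tfrac12|\nabla\phi|^2+\gamma V\phi^2\big)\ge\theta r^{-2}\int\phi^2$$
for all $\phi\in C_c^\infty(D)$ supported in a fixed neighborhood of $\xi_0$. The same holds near interior points, since $\gamma r^2=1/v(r)\to\infty$. Take a finite smooth partition $\sum\chi_j^2=1$ on $\ol D$, subordinate to these neighborhoods. The IMS inequality $\int|\nabla\phi|^2\ge\sum_j\int|\nabla(\chi_j\phi)|^2-C\int\phi^2$ then gives $\Lambda\ge\theta r^{-2}-C$.
\end{proof}

\begin{lemma}\label{lem:bulk}
Let $\alpha\le\beta+1$ and $I(r)=\int_{\{\rho>r\}}V^{-1}d\mu$. Then $r^{\beta+1}/v(r)=o(I(r))$ and $\gamma\mu(w)\sim I(r)$.
\end{lemma}

\begin{proof}
Let $\zeta(s)=s^{\beta+1}/v(s)$ and $\Sigma_s=\{s<\rho\le2s\}$. Lemma \ref{lem:layer}, with $F_s=\ch_{\Sigma_s}v(s)/V$, gives
\begin{equation}\label{eq:shell}
\int_{\Sigma_s}\frac{d\mu}V\sim\zeta(s)\int_{\partial D}\frac ma\,d\sigma\int_1^2t^{\beta-\alpha}dt\qquad(s\to0).
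\end{equation}
The constant is positive by (M), and $\zeta(2s)/\zeta(s)\to2^{\beta+1-\alpha}\ge1$. Summing over $s=r,2r,\dots,2^jr$, with $j$ arbitrary, shows that $\zeta(r)=o(I(r))$.

Since $\alpha<\infty$, we have $v(2s)\le Cv(s)$ for $s\le\operatorname{diam}D$. Hence $v(s)/v(r)\le C(s/r)^C$ for $r\le s\le\operatorname{diam}D$, and Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:wdom}
\gamma w\le C/v(\rho)\qquad\text{on }\{\rho\ge2r\}.
\end{equation}
Consider a ball in $D$ centered at $x$, with exit time $S$. Let $\kappa_-$ and $\kappa_+$ be the infimum and supremum of $\gamma V$ on it. Then $S\wedge(\Ex/\kappa_+)\le S\wedge J\le\Ex/\kappa_-$, so the strong Markov property gives
\begin{equation}\label{eq:local}
\frac{1-E_xe^{-\kappa_-S}}{\kappa_+}\le w(x)\le\frac1{\kappa_-}+W\,E_xe^{-\kappa_-S}.
\end{equation}
Taking a small fixed ball and using \eqref{eq:exit}, we see that $\gamma w\to1/V$ pointwise in $D$.

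Next, let $s\to0$ and $s/r\to\infty$ along a sequence. Apply \eqref{eq:local} at $x=\xi+sy$ with radius $\eta s$, where $\xi$ is good and $0<\eta<y\cdot n$. Then $\kappa_\pm/(\gamma v(s))\to a\,(y\cdot n\pm\eta)^\alpha$. Also $E_xe^{-\kappa_-S}\le Ce^{-c\eta s/r}$, while $\gamma v(s)W\le C(s/r)^C$. Letting $\eta\to0$, we get $v(s)(\gamma w-1/V)(\xi+sy)\to0$; this includes the case $a=\infty$. By \eqref{eq:wdom}, Lemma \ref{lem:layer} applies to $F_s=\ch_{\Sigma_s}v(s)|\gamma w-1/V|$, with limit $0$.

In view of \eqref{eq:shell}, for each $\epsilon>0$ there are therefore $L\ge2$ and $s_1>0$ such that
$$\int_{\Sigma_s}|\gamma w-1/V|\,d\mu\le\epsilon\int_{\Sigma_s}\frac{d\mu}V\qquad\text{whenever }Lr\le s\le s_1 .$$
Summing over $s=2^jLr$, we see that $\{Lr<\rho\le s_1\}$ contributes at most $\epsilon I(r)$ to $|\gamma\mu(w)-I(r)|$. The set $\{\rho>s_1\}$ contributes $o(1)$, by dominated convergence. The set $\{\rho\le Lr\}$ contributes at most $C_L\zeta(r)=o(I(r))$, because $\gamma W\le C/v(r)$.
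\end{proof}

We now drop (V) and (M) and turn to thick rates.

\begin{lemma}\label{lem:thick}
If $V$ is thick, then
$$W\asymp\max_{\ol D}\ell^2,\qquad\int_Dw\,dx\asymp\int_D\ell^2dx,\qquad\int_Du\,dx\asymp\int_{\partial D}\ell\,d\sigma .$$
\end{lemma}

\begin{proof}
Since $B(y,s-|x-y|)\subset B(x,s)$, the function $\ell$ is $1$-Lipschitz. In particular,
\begin{equation}\label{eq:slow}
|x-y|<\ell(x)/2\quad\Longrightarrow\quad\ell(x)/2<\ell(y)<3\ell(x)/2 .
\end{equation}

\emph{Lower bounds.} On $D\cap B(x,\ell(x))$ we have $\gamma V\le\ell(x)^{-2}$. The set $D\cap B(x,\ell(x)/2)$ contains a ball of radius $c\ell(x)$, and $w\ge c\ell(x)^2$ on the concentric ball of half that radius. Hence $W\ge c\max\ell^2$, and
$$\ell(x)^2\le C\ell(x)^{-d}\int_{D\cap B(x,\ell(x)/2)}w .$$
Now let $\xi\in\partial D$ and start $X$ in $D\cap B(\xi,\ell(\xi)/2)$. With probability at least $c$, it stays in $B(\xi,\ell(\xi))$ until time $\ell(\xi)^2$ and is then outside $D$. On this event $\gamma\int_0^\tau V(X)\le1$. So $u\ge c$ at these starting points, and
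$$\ell(\xi)\le C\ell(\xi)^{1-d}\int_{D\cap B(\xi,\ell(\xi)/2)}u .$$
Integrate the last two displays with respect to $dx$ and $d\sigma(\xi)$, respectively. Fubini's theorem and \eqref{eq:slow} give the other two lower bounds.

\emph{Upper bound for $W$.} If $2\ell(x)\le s_0$, then (T1) and \eqref{eq:kill}, with $s=2\ell(x)$, give $P_x(T\le4\ell(x)^2)\ge c$. If $2\ell(x)>s_0$, the same holds because $D$ is bounded. The Markov property now gives $W\le C\max\ell^2$.

The same argument has a local form. Suppose that $\ell\le L$ on $D\cap B(x,s)$, and let $S$ be the exit time from $B(x,s)$. Then
\begin{equation}\label{eq:loctail}
P_x(T\wedge S>t)\le Ce^{-ct/L^2},\qquad P_x(S\le t)\le Ce^{-cs^2/t},
\end{equation}
where the second inequality is the usual Gaussian bound.

\emph{Upper bound for $\int w$.} Let $p(x,t)=P_x(T>t)$. Since $H$ is self-adjoint, $\int p(x,2t)dx=\int p(x,t)^2dx$. Integrating in $t$ gives
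$$\int_Dw=\iint p=2\iint p^2\le\frac12\iint p+2\,|\{(x,t):p>1/4\}| .$$
Thus $\int_Dw\le4|\{p>1/4\}|$.

By \eqref{eq:loctail}, there is a constant $R$ such that $p(x,t)>1/4$ only if $x$ lies within distance $R\sqrt t$ of the set $\{\ell>\sqrt t/R\}$. Choose a maximal $\sqrt t/R$-separated subset of that set. The balls of radius $\sqrt t/(2R)$ around its points are disjoint, and a fixed fraction of each lies in $D$. On those parts, $\ell>\sqrt t/(2R)$. Hence
$$|\{x:p(x,t)>1/4\}|\le C\,|\{x\in D:\ell(x)>\sqrt t/(2R)\}| .$$
Integration in $t$ gives $\int_Dw\le C\int_D\ell^2$.

\emph{Upper bound for $\int u$.} Let $\rho(x)\le s_0/2$, and let $\xi\in\partial D$ satisfy $|x-\xi|\le2\rho(x)$. Put $N=\rho(x)/\ell(\xi)$, $\epsilon=1/(K+2)$ and $L=\rho(x)N^{-\epsilon}$. Suppose first that $N$ exceeds a large constant. Then $\ell(\xi)<L\le\rho(x)/2$, and so $\gamma M(\xi,L)\ge\ell(\xi)^{-2}$. For $y\in B(x,\rho(x)/2)$, condition (T2) gives
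$$\gamma L^2M(y,L)\ge cN^{-\epsilon K}L^2/\ell(\xi)^2=cN>1 .$$
Thus $\ell\le L$ on this ball. We have $u(x)\le P_x(S\le T)$, so \eqref{eq:loctail}, with $s=\rho(x)/2$ and $t=sL$, yields
\begin{equation}\label{eq:ubound}
u(x)\le C\exp\big(-c(\rho(x)/\ell(\xi))^\epsilon\big).
\end{equation}
For bounded $N$ this is trivial. Averaging over $\xi\in B(x,2\rho(x))$, we obtain
$$u(x)\le C\int_{\partial D}|x-\xi|^{1-d}\exp\big(-c(|x-\xi|/\ell(\xi))^\epsilon\big)d\sigma(\xi).$$
The integral of the right-hand side over $x\in\R^d$ is $C\int_{\partial D}\ell\,d\sigma$.

It remains to treat $\rho(x)>s_0/2$. Let $\ell_*=\max_{\partial D}\ell$. Apply the strong Markov property on reaching $\{\rho=s_0/2\}$, and then \eqref{eq:ubound}, to get $u(x)\le C\exp(-c\ell_*^{-\epsilon})\le C\ell_*^d$. By \eqref{eq:slow}, $\ell_*^d\le C\int_{\partial D}\ell\,d\sigma$.
\end{proof}

\begin{lemma}\label{lem:examples}
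The three classes of rates listed before Theorem \ref{th:order} are thick.
\end{lemma}

\begin{proof}
Let $V\asymp v(\rho)$. Then (T2) holds because $M(\xi,s)\le Cv(s)\le CV(y)$. Away from $\partial D$, (T1) is trivial. Near $\partial D$, moving a small distance $t$ in the direction $e$ of a chart increases $\rho$ by at least $ct$. So $B(x,Ks)$ contains a ball of radius $s$ on which $\rho\ge\rho(x)+s$. This gives (T1).

The same argument applies to $V\asymp\rho^{\alpha(x)}$, because $t^{\alpha(y)}\asymp t^{\alpha(z)}$ when $|y-z|\le Ct\le C$.

For polynomials of a fixed degree, all norms are equivalent. By scaling, the supremum of $|P|$ on a ball grows by at most a fixed factor when the radius is doubled. Likewise, $|P|$ is comparable to that supremum on some sub-ball of comparable radius. These two facts give (T1) and (T2) for $V\asymp|P|^p$.
\end{proof}

\section{Proofs of Theorems \ref{th:main}--\ref{th:diff}}\label{sec:proof}

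\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $\alpha\le\beta+1$. Apply Lemma \ref{lem:layer} with $s=r$ to $u=1-g_0$. Lemma \ref{lem:decay} provides the domination, and Lemma \ref{lem:blow} the limit. By Lemma \ref{lem:Phi},
$$\mu(u)\sim c_{\alpha,\beta}\,r^{\beta+1}\int_{\partial D}m\,b^{\beta+1}d\sigma .$$
By Lemma \ref{lem:bulk}, $\mu(w)\sim I(r)/\gamma$ and $\bar\tau/r^2\asymp I(r)v(r)/r^{\beta+1}\to\infty$. Since $W\le Cr^2$, \eqref{eq:mean} gives $\lambda_0\sim\mu(u)/\mu(w)$. This is (1). For the middle line of \eqref{eq:power}, note that \eqref{eq:shell} gives $I(r)\sim\frac13\ln\gamma\int_{\partial D}(m/a)\,d\sigma$, and that $c_{1,0}=6^{-1/3}\Gamma(2/3)$.

Now let $\alpha>\beta+1$. By Lemmas \ref{lem:decay} and \ref{lem:Lambda}, every sequence $\gamma\to\infty$ has a subsequence along which $r^2\Lambda\to\theta_\infty\in(0,\theta_c]$. Under the additional hypotheses, $\theta_\infty=\theta_c\ge\theta_*$. So it suffices to show that $r^2\lambda_0\to\theta_*\wedge\theta_\infty$ along such a subsequence.

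Fix $0<\theta<\theta_\infty$ and let $\lambda=\theta/r^2$. Choose $\alpha_1\in(\beta+1,\alpha)$. For small $s$ we have $v(2s)\ge2^{\alpha_1}v(s)$, so $v(s)/v(r)\ge c(s/r)^{\alpha_1}$ for $r\le s\le\operatorname{diam}D$. By Proposition \ref{pr:tail}, $\sup_xE_xe^{p\lambda T}$ stays bounded for some $p>1$. H\"older's inequality and Lemma \ref{lem:decay} then give
$$|1-g_\lambda(x)|\le u(x)+\lambda E_x\big(Te^{\lambda T}\big)\le C\,(1+\rho(x)/r)^{-\alpha_1}.$$
By Lemmas \ref{lem:layer} and \ref{lem:blow},
$$r^{-\beta-1}\big(1-\mu(g_\lambda)\big)\to\Psi(\theta).$$
The limit is positive if $\theta<\theta_*$ and negative if $\theta>\theta_*$. By Proposition \ref{pr:renewal}, eventually $r^2\lambda_0\ge\theta$ in the first case and $r^2\lambda_0\le\theta$ in the second. Together with $\lambda_0\le\Lambda$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order}]
Formula \eqref{eq:order} follows from Proposition \ref{pr:mean} and Lemma \ref{lem:thick}.

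Let $V\asymp v(\rho)$. Then $M(x,s)\ge cv(\rho(x))$ for all $s$, and $M(x,Cr)\ge cv(r)$. In the other direction, $M(x,s)\le Cv(2\rho(x)\vee r)$ for $s\le r/2$. Hence
$$\frac c{\gamma v(2\rho\vee r)}\le\ell^2\le\frac C{\gamma v(\rho\vee r)} .$$
So $\max\ell\asymp r$, and $\ell\asymp r$ on $\partial D$. Since $|\{0<\rho\le t\}|\asymp t$ for $t\le1$,
$$\int_D\ell^2dx\asymp\frac1\gamma\int_0^1\frac{dt}{v(t\vee r)}\ge r^3 .$$
Substituting in \eqref{eq:order} gives \eqref{eq:profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test}]
Let $N(\gamma)=\gamma\int_Dw\,dx$. Differentiating $w=H^{-1}1$ gives $\frac d{d\gamma}\int w=-\int Vw^2$. Also $\int w=\int(\frac12|\nabla w|^2+\gamma Vw^2)$. Therefore
$$N'(\gamma)=\tfrac12\|\nabla w\|_2^2 .$$
Since $1-u=H^{-1}(\gamma V)$ and $H$ is self-adjoint, $\int u=\int(1-\gamma Vw)$. Test the equation $Hw=1$ against $\chi=(\rho/s)\wedge1\in H^1_0(D)$. For every $s>0$, this gives
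$$\int_Du=\int_D(1-\gamma Vw)(1-\chi)+\frac12\int_D\nabla w\cdot\nabla\chi\le Cs+Cs^{-1/2}\|\nabla w\|_2 .$$
The choice $s=\|\nabla w\|_2^{2/3}$ yields $(\int_Du)^3\le CN'$.

Let $\psi(\gamma)=\int_Du\,dx/N(\gamma)$. By Proposition \ref{pr:mean}, $\lambda_0/\gamma\le C\psi$. Moreover,
$$\int_1^\infty\psi^3d\gamma\le C\int_1^\infty\frac{N'}{N^3}\,d\gamma\le\frac C{N(1)^2}.$$
The function $\psi$ is nonincreasing, because $u$ is nonincreasing in $\gamma$ and $N'\ge0$. Hence $\gamma\psi(\gamma)^3\to0$, and (1) follows.

For (2), put $r(\gamma)=\varphi(\gamma)/\gamma$, which decreases to $0$. Define $v(r(\gamma))=\gamma/\varphi(\gamma)^2$, and let $v$ be constant beyond $r(\gamma_0)$. Then $v$ is a profile with $v(0+)=0$ and $\gamma r^2v(r)=1$. Let $\gamma(t)$ be the inverse function of $r$. By Fubini's theorem,
$$\int_0^{r(\gamma_0)}\frac{dt}{v(t)}=\int_0^{r(\gamma_0)}t^2\gamma(t)\,dt=\frac13\gamma_0r(\gamma_0)^3+\frac13\int_{\gamma_0}^\infty r(\gamma)^3d\gamma<\infty .$$
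For $V=v(\rho)$, formula \eqref{eq:profile} gives $\lambda_0\asymp\gamma r=\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:diff}]
Proposition \ref{pr:renewal} and inequality \eqref{eq:mean} use only the strong Markov property. Otherwise, the law of $X$ enters the proof of Theorem \ref{th:main} through \eqref{eq:exit} for balls in $D$, \eqref{eq:kill} for $s=r$, Proposition \ref{pr:tail}, and Lemmas \ref{lem:blow} and \ref{lem:Lambda}. We check these in turn. Write
$$dX=A^{1/2}(X)\,dB+\big(q+\tfrac12\operatorname{div}A\big)(X)\,dt .$$

For $\kappa\ge1$ and small $c$, the function used to prove \eqref{eq:exit} is still a supersolution, since the coefficients are bounded. For $\kappa<1$ the bound is trivial, because $s\le\operatorname{diam}D$.

Start $X$ at $x$. As $r\to0$, the difference between $(X(r^2\,\cdot)-x)/r$ and $A^{1/2}(x)B(r^2\,\cdot)/r$ tends to $0$ in probability, locally uniformly in time and uniformly in $x$. This gives \eqref{eq:kill} for small $s=r$.

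If $q=0$, the heat kernel of $H$ has a Gaussian upper bound independent of $\gamma$, by Aronson's estimate \cite{Ar}. So the proof of Proposition \ref{pr:tail} applies, with constants depending on $A$. In particular, $\Lambda\ge cr^{-2}\to\infty$. For general $q$, let $\widehat P_x$ be the law with $q=0$. Girsanov's theorem and H\"older's inequality give
$$P_x(T>t)\le e^{C_\eta t}\,\widehat P_x(T>t)^{1-\eta},$$
and the same bound with $P_x$ and $\widehat P_x$ interchanged. Hence, for each $\eta$, the tail bound of Proposition \ref{pr:tail} holds for all large $\gamma$, and $\lambda_0\le(1+o(1))\Lambda$. Together with $\Lambda\ge cr^{-2}$, this is all that was used.

In Lemma \ref{lem:blow}, the rescaled diffusions converge in law to a Brownian motion $Z$ with covariance $A(\xi)$. By Skorokhod's theorem we may assume that they converge a.s., locally uniformly. The three cases are then proved as before. Now $Y=Z\cdot n$ has variance parameter $\varsigma$, so we scale space by $b$ and time by $b^2/\varsigma$. The limit becomes $G_{\theta b^2/\varsigma}(y\cdot n/b)$.

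In Lemma \ref{lem:Lambda}, the same test functions lead to the operator $-\frac\varsigma2\frac{d^2}{dt^2}+at^\alpha$, whose lowest eigenvalue is $e_\alpha\varsigma/b^2$. For the lower bound, take the fibers in the direction $z=(An/\varsigma)(\xi_0)$. Then $z\cdot n(\xi_0)=1$, so $\rho(\xi+tz)\ge(1-\epsilon)t$ still holds near $\xi_0$. By the Cauchy--Schwarz inequality and the continuity of $A$,
$$\nabla\phi\cdot A\nabla\phi\ge(1-\epsilon)\,\varsigma(\xi_0)\,(z\cdot\nabla\phi)^2$$
near $\xi_0$. The rest of that proof is unchanged.
\end{proof}

\end{document}
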